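\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\orb}{\flat^{\mathrm{orb}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{span}

\title{On the number of flat tori with a given spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

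\maketitle

\begin{abstract}
We consider the largest number $\flat_n$ of pairwise non-isometric flat tori of dimension $n$ with a common Laplace spectrum, sometimes called the $n$-th \textit{choir number}. Equivalently, $\flat_n$ is the largest number of non-isometric lattices of rank $n$ with the same theta series. Suwa-Bier proved in 1984 that $\flat_n$ is finite. Nilsson, Rowlett and Rydell asked how large it is, and no explicit upper bound appears to have been known.\\

We prove that $\flat_n\leq n^{11n(n+1)/4}$ for every $n$, and that this is optimal up to the constant in the exponent. More precisely,
\[
n^{(1/4-o(1))n^2}\leq\flat_n\leq n^{(9/4+o(1))n^2}\, .
\]
We also show that the largest isospectral families of closed flat $n$-manifolds, and of closed flat $n$-orbifolds, have $\exp(\Theta(n^2\log n))$ members.\\

For the upper bound, we select $n(n+1)/2$ vectors of the dual lattice by a greedy algorithm and form their matrix of second moments. This is an integer matrix whose determinant is bounded in terms of $n$ alone. Together with an ordering of the selected vectors, it identifies the torus within its isospectral family. The problem is thereby reduced to counting integral lattices of bounded determinant.
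\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Isospectral flat tori}

Let $\Lambda\subset\R^n$ be a lattice and let $\Lambda^*$ be its dual. The eigenvalues of the Laplacian on the flat torus $\R^n/\Lambda$, counted with multiplicity, are the numbers $4\pi^2|\xi|^2$ for $\xi\in\Lambda^*$. Two tori are \textit{isospectral} if these multisets coincide, and they are isometric exactly when their lattices are.\\

The first example of isospectral, non-isometric manifolds was Milnor's pair of flat tori of dimension $16$ \cite{milnor}. Schiemann found a pair in dimension four \cite{sch90} and proved that there is none in dimension three \cite{sch97}. Conway and Sloane constructed a family of four-dimensional pairs depending on four real parameters \cite{cs4}, so the phenomenon is not confined to rational lattices. We refer to \cite{nrr} for a survey. The present paper is concerned with how many tori can share one spectrum.

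\subsection{State of the art on the size of isospectral families}

Only finitely many flat tori, up to isometry, are isospectral to a given one. This theorem is attributed to Kneser, and a proof was published by Wolpert \cite{wolpert}. Pesce \cite{pesce} obtained an explicit bound for the number of such tori, which depends on the geometry of the given torus. Sunada \cite{sunada} extended the finiteness theorem to closed flat manifolds.\\

Following \cite{nrr}, let $\flat_n$ be the supremum of the cardinalities of all families of mutually isospectral, pairwise non-isometric flat $n$-tori. Suwa-Bier \cite{suwa} proved that $\flat_n$ is finite (we rely on the account in \cite{mrr}). Nilsson, Rowlett and Rydell list the size of $\flat_n$ as an open problem \cite[section 6]{nrr}. By Schiemann's results, $\flat_1=\flat_2=\flat_3=1$ and $\flat_4\geq 2$. Recently M{\aa}rdby, Rowlett and Rydell \cite{mrr} found an isospectral triplet in dimension six and deduced that
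\begin{equation}\label{eq:mrr}
\flat_{6n}\geq 3^n\, .
\end{equation}
They note that it is unclear how to extract an upper bound from \cite{wolpert,suwa}, and that they know of no explicit bound for $\flat_n$ in terms of $n$.\\

Below we give such a bound, and we show that its logarithm has the correct order of magnitude. The proof does not use the earlier finiteness theorems.

\subsection{Setting and main results}

It is convenient to work with quadratic forms. Let $\calS_n$ be the space of real symmetric $n\times n$ matrices. Throughout the paper,
\[
D:=\dim\calS_n=\frac{n(n+1)}{2}\, .
\]
By a \textit{form} we mean a positive definite $Q\in\calS_n$, with arbitrary real entries. We write $Q[x]=x^TQx$ and
\[
r_Q(t):=|\{v\in\Z^n\, :\, Q[v]=t\}|\, ,\qquad t\geq 0\, .
\]
Two forms $Q,Q'$ are \textit{equivalent} if $Q'=g^TQg$ for some $g\in\GL_n(\Z)$. To a torus $\R^n/\Lambda$ we attach the Gram matrix of a basis of $\Lambda^*$. This identifies isometry classes of flat tori with equivalence classes of forms, and two tori are isospectral exactly when $r_Q=r_{Q'}$.

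\paragraph{Explicit upper bound.}

\begin{thm}[Upper bound]\label{thm:explicit}
For every $n\geq 1$,
\[
\flat_n\leq n^{11n(n+1)/4}\, .
\]
\end{thm}

The proof is elementary. In particular, it gives a short new proof of the theorems of Kneser--Wolpert and of Suwa-Bier.

\paragraph{Order of growth.}

\begin{thm}[Growth of the choir numbers]\label{thm:growth}
As $n\to+\infty$,
\[
\frac14n^2\log n-O(n^2)\leq\log\flat_n\leq\frac94n^2\log n+O(n^2\log\log n)\, .
\]
In particular, $\log\flat_n\asymp n^2\log n$.
\end{thm}

\begin{rem}
The upper bounds are the main contribution of this paper. The lower bound is much larger than \eqref{eq:mrr}, but it comes from a classical observation on even unimodular lattices (see section \ref{ss:history}), and we claim no novelty for its method.
\end{rem}

\paragraph{Flat manifolds and orbifolds.}
A \textit{closed flat $n$-orbifold} is a quotient $\Gamma\backslash\R^n$, where $\Gamma$ is a discrete cocompact group of isometries of $\R^n$. Its spectrum is that of the Laplacian on $\Gamma$-invariant functions. The torsion-free groups $\Gamma$ give the closed connected flat manifolds. Let $\orb_n$ be the supremum of the cardinalities of all families of mutually isospectral, pairwise non-isometric closed flat $n$-orbifolds.

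\begin{thm}[Quantitative form of Sunada's finiteness theorem]\label{thm:orbifolds}
The number $\orb_n$ is finite for every $n$, and as $n\to+\infty$,
\[
\frac14n^2\log n-O(n^2)\leq\log\orb_n\leq\frac{13}{4}n^2\log n+O(n^2\log\log n)\, .
\]
The same bounds hold for families of closed connected flat $n$-manifolds.
\end{thm}

\paragraph{Further remarks.}
The proof of Theorem \ref{thm:explicit} only uses an initial segment of the spectrum. Its length can be expressed in terms of the \textit{systole}, that is, the length of the shortest closed geodesic.

\begin{prop}[Finitely many eigenvalues suffice]\label{prop:truncated}
Let $n\geq2$ and $s>0$. Consider a family of pairwise non-isometric flat $n$-tori of systole at least $s$, all of which have the same eigenvalues, with multiplicity, in the interval $[0,(2\pi n/s)^2]$. Then the family has at most $n^{11n(n+1)/4}$ members.
\end{prop}

\paragraph{Future directions.}
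We do not determine whether $\log\flat_n/(n^2\log n)$ converges. If one allows only integral lattices of determinant $n^{o(n)}$, then Propositions \ref{prop:class_number} and \ref{prop:lower} below show that the corresponding limit exists and equals $1/4$. It would be interesting to know whether general lattices can do better. Our bounds are also far too large to decide the conjecture of \cite{mrr} that $\flat_4=\flat_5=2$ and $\flat_6=3$.

\subsection{Notation and terminology}

All constants implied by $O(\cdot)$ and $\asymp$ are absolute. For a lattice $L$ in a Euclidean space, the covolume $\covol(L)$, the dual $L^*$ and the covering radius $\mu(L)$ are taken inside $\Span(L)$. The \textit{determinant} of $L$ is the determinant of its Gram matrix, so $\det L=\covol(L)^2$. We call $L$ \textit{integral} if all inner products of its vectors are integers. We write $h(n,X)$ for the number of isometry classes of integral lattices of rank $n$ and determinant at most $X$. This is also the number of equivalence classes of forms with integer entries and determinant at most $X$.\\

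The \textit{Voronoi cell} of a form $Q$ is
\[
\Vor(Q):=\{x\in\R^n\, :\, Q[x]\leq Q[x-w]\text{ for all }w\in\Z^n\}\, .
\]
It is convex, symmetric about the origin, and of volume one. As in \cite{csVI}, a non-zero $v\in\Z^n$ is a \textit{Voronoi vector} of $Q$ if $v/2\in\Vor(Q)$. Equivalently, $Q[v]\leq Q[v-2w]$ for all $w\in\Z^n$.

\subsection{Proof outline and plan of the paper}

The value $Q[v]=\tr(Qvv^T)$ depends linearly on the matrix $vv^T$. We choose $v_1,\dots,v_D\in\Z^n$ successively, each as short as possible subject to the linear independence of the matrices $v_iv_i^T$. This \textit{greedy sequence} and the spectrum determine $Q$. Indeed, once $Q[v_1],\dots,Q[v_{i-1}]$ are known, we may delete from the spectrum all the values that follow from them by linearity, and the least remaining value is $Q[v_i]$. Deleting known values in this way is a familiar device, which also underlies Schiemann's algorithm \cite{sch97,nrr}.\\

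The difficulty is to count greedy sequences modulo $\GL_n(\Z)$, uniformly over the non-compact space of lattices. There are exponentially many candidates for each $v_i$, so counting one vector at a time would cost at least $\exp(cn^3)$. Instead we consider the single integer matrix
\[
M=\sum_{i=1}^Dv_iv_i^T\, ,
\]
and we prove two facts about it. First, if ties are broken suitably, then $M$ determines the set $\{\pm v_1,\dots,\pm v_D\}$. Second, the parallelogram identity forces each $v_i$ to be a Voronoi vector, which gives $\det M\leq n^{3n}$ however degenerate $Q$ may be. Hence $\flat_n\leq D!\,h(n,n^{3n})$. The constant $9/4$ comes from a better bound on $\det M$, for which we use the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{rsd}.\\

The first fact rests on the optimality of the greedy algorithm for matroids \cite{gale,edmonds}. The link between greedy bases and vertices of projected matroid polytopes has been used in combinatorial optimisation \cite{onn,onnroz}. Sums of matrices $vv^T$ over minimal vectors are also a standard invariant in the classification of perfect forms and their faces (see for instance \cite{egs}).\\

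Section \ref{s:arithmetic} contains the estimates for integral lattices, including the lower bound. In section \ref{s:main} we state three intermediate results and derive the main results from them. The first two are proved in section \ref{s:greedy}. The third concerns orbifolds and is proved in section \ref{s:orbifolds}, using a lemma on finite groups from Appendix \ref{s:groups}.

\section{Counting integral lattices: arithmetic results}\label{s:arithmetic}

Integral lattices enter on both sides of Theorem \ref{thm:growth}. For the upper bound we need an estimate for $h(n,X)$ which is uniform in both variables. For the lower bound we need many integral lattices with few theta series between them.

\subsection{Historical context}\label{ss:history}

The finiteness of $h(n,X)$ goes back to Hermite, and Proposition \ref{prop:class_number} is a quantitative version of the usual induction on the rank. In the other direction, the Minkowski--Siegel mass formula shows that even unimodular lattices are very numerous, while their theta series lie in a small space of modular forms \cite[Chapters V and VII]{serre}. For example, King \cite{king} showed that there are more than ten million even unimodular lattices of rank $32$ without roots, and all of these have the same theta series. Proposition \ref{prop:lower} is the asymptotic form of this observation.

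\subsection{Lattices of bounded determinant}

\begin{prop}\label{prop:class_number}
For every $n\geq1$ and every real $X\geq1$,
\[
h(n,X)\leq c_nX^{(n+1)/2}\, ,\qquad\text{where }c_n:=(n+1)!\prod_{k=1}^nk^{k/2}\, .
\]
\end{prop}

\begin{proof}
We argue by induction, starting from $h(1,X)\leq X$. Let $n\geq2$ and let $N$ be an integral lattice of rank $n$ and determinant $d\leq X$. Let $\xi$ be a shortest non-zero vector of $N^*$. By Minkowski's theorem, $|\xi|^2\leq nd^{-1/n}$. Since $\xi$ is primitive, there is $b\in N$ with $\langle b,\xi\rangle=1$. Then $N=N'+\Z b$, where $N'=N\cap\xi^\perp$ is integral of rank $n-1$. The distance from $b$ to $\xi^\perp$ is $1/|\xi|$, so
\[
d':=\det N'=d|\xi|^2\leq Y:=nX^{(n-1)/n}\, .
\]

We now fix $N'$ and count the possibilities for $N$. Let $y$ be the orthogonal projection of $b$ onto $\Span(N')$. Since $N$ is integral, $y\in(N')^*$. Adding a vector of $N'$ to $b$, we may assume that $y$ belongs to a fixed set of $d'$ representatives of $(N')^*/N'$. The isometry class of $N$ is determined by $N'$, $y$ and the integer $|b|^2$. As
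\[
0<d'(|b|^2-|y|^2)=d\leq X\, ,
\]
there are at most $1+X/d'$ values of $|b|^2$ for each $y$. So each $N'$ gives rise to at most $d'+X\leq(n+1)X$ classes. Therefore
\[
h(n,X)\leq(n+1)X\,h(n-1,Y)\leq(n+1)X\,c_{n-1}Y^{n/2}=(n+1)n^{n/2}c_{n-1}X^{(n+1)/2}=c_nX^{(n+1)/2}\, .\qedhere
\]
\end{proof}

\subsection{The unimodular case}

\begin{prop}\label{prop:lower}
There is a family of at least $\exp(\frac14n^2\log n-O(n^2))$ pairwise non-isometric integral lattices of rank $n$ and determinant one which have the same theta series.
\end{prop}

\begin{proof}
Assume first that $8$ divides $n$. The mass formula \cite[Chapter 16]{splag} states that
\[
\sum_L\frac1{|\Aut(L)|}=\frac{|B_{n/2}|}{n}\prod_{j=1}^{n/2-1}\frac{|B_{2j}|}{4j}\, ,
\]
where $L$ runs over the isometry classes of even unimodular lattices of rank $n$ and the $B_k$ are the Bernoulli numbers. Since $|B_{2j}|=2(2j)!\,\zeta(2j)(2\pi)^{-2j}$, we have $\log|B_{2j}|=2j\log(2j)+O(j)$. Summing over $j$, we see that there are at least $\exp(\frac14n^2\log n-O(n^2))$ classes.\\

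For such a lattice $L$, let $R_k=\{u\in L:|u|^2=2k\}$. The theta series $\sum_{k\geq0}|R_k|q^k$ is a modular form of weight $n/2$ for $\mathrm{SL}_2(\Z)$ with constant term one. Hence it is determined by the numbers $|R_k|$ for $1\leq k\leq n/24$ \cite[Chapter VII]{serre}. We bound these by the standard polynomial argument for sets with few distances (cf.\ \cite{dgs}). For $u\in R_k$, the polynomial
\[
f_u(x)=\prod_{j=-2k}^{2k-1}(\langle x,u\rangle-j)
\]
has degree $4k$, vanishes on $R_k\setminus\{u\}$ and does not vanish at $u$. The $f_u$ are therefore linearly independent, and $|R_k|\leq\binom{n+4k}{n}<2^{2n}$. It follows that at most $2^{n^2/12}$ theta series occur, and we conclude by the pigeonhole principle.\\

For general $n\geq8$, write $n=n_0+r$ with $8\mid n_0$ and $0\leq r<8$. Replace each lattice $L$ of the family in rank $n_0$ by $L\oplus\Z^r$. The theta series remain equal. The lattices remain non-isometric, because $L$ is the orthogonal complement in $L\oplus\Z^r$ of the vectors of length one.
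\end{proof}

\section{Main intermediate results and proof of Theorems \ref{thm:explicit}, \ref{thm:growth} and \ref{thm:orbifolds}, and of Proposition \ref{prop:truncated}}\label{s:main}

The upper bounds depend on the quantity
\[
\Delta_n:=\sup\ \det\Big(\sum_{i=1}^Dv_iv_i^T\Big)\, ,
\]
where the supremum is over all forms $Q\in\calS_n$ and all choices of $D$ Voronoi vectors $v_1,\dots,v_D$ of $Q$.

\begin{prop}[Reduction to a class number]\label{prop:reduction}
Let $\tau\in(0,+\infty]$ and let $\calF\subset\calS_n$ be a family of pairwise inequivalent forms. Assume that $r_Q(t)=r_{Q'}(t)$ for all $Q,Q'\in\calF$ and all real $0\leq t\leq\tau$. Assume also that $Q[v]\leq\tau$ whenever $Q\in\calF$ and $v$ is a Voronoi vector of $Q$. Then
\[
|\calF|\leq D!\,h(n,\Delta_n)\, .
\]
In particular, taking $\tau=+\infty$, we have $\flat_n\leq D!\,h(n,\Delta_n)$.
\end{prop}

\begin{prop}[Determinant bounds]\label{prop:determinant}
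There is an absolute constant $C\geq1$ such that for every $n\geq2$,
\[
\Delta_n\leq n^{3n}\qquad\text{and}\qquad\Delta_n\leq\big(Cn\log(2n)\big)^{2n}\, .
\]
\end{prop}

\begin{prop}[From tori to orbifolds]\label{prop:orbifolds}
We have $\orb_n\leq\flat_n\exp\big(n^2\log n+O(n^2)\big)$.
\end{prop}

Propositions \ref{prop:reduction} and \ref{prop:determinant} are proved in section \ref{s:greedy}, and Proposition \ref{prop:orbifolds} in section \ref{s:orbifolds}.

\begin{proof}[Proof of Theorems \ref{thm:explicit}, \ref{thm:growth} and \ref{thm:orbifolds}, and of Proposition \ref{prop:truncated}]
Clearly $\flat_1=1$, so let $n\geq2$. Then $D+1\leq n^2$, and so $D!\leq((D+1)/2)^D\leq 2^{-D}n^{2D}$. Moreover, $(n+1)!\leq\prod_{k=1}^n2^k=2^D$ and $\prod_{k=1}^nk^{k/2}\leq n^{D/2}$. Proposition \ref{prop:class_number} therefore gives
\begin{equation}\label{eq:master}
D!\,h(n,X)\leq n^{5D/2}X^{D/n}\qquad\text{for all }X\geq1\, .
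\end{equation}
Take $X=n^{3n}$. By Propositions \ref{prop:reduction} and \ref{prop:determinant}, every family $\calF$ as in Proposition \ref{prop:reduction} satisfies
\begin{equation}\label{eq:explicit}
|\calF|\leq n^{11D/2}=n^{11n(n+1)/4}\, .
\end{equation}
This proves Theorem \ref{thm:explicit}. Taking $X=(Cn\log(2n))^{2n}$ in \eqref{eq:master} instead, we obtain
\[
\log\flat_n\leq\frac92D\log n+2D\log(C\log(2n))=\frac94n^2\log n+O(n^2\log\log n)\, .
\]
Together with Proposition \ref{prop:lower}, this proves Theorem \ref{thm:growth}.\\

The upper bound of Theorem \ref{thm:orbifolds} now follows from Proposition \ref{prop:orbifolds}. The lower bound and the statement on manifolds hold because flat tori are flat manifolds, and flat manifolds are flat orbifolds.\\

Finally, let $\R^n/\Lambda$ have systole at least $s$, and let $Q$ be a Gram matrix of $\Lambda^*$. Banaszczyk's transference theorem \cite{banaszczyk} states that $\mu(\Lambda^*)\min_{x\in\Lambda\setminus\{0\}}|x|\leq n/2$. Hence each Voronoi vector $v$ of $Q$ satisfies $Q[v]=4Q[v/2]\leq4\mu(\Lambda^*)^2\leq n^2/s^2$. So \eqref{eq:explicit} applies with $\tau=n^2/s^2$, which proves Proposition \ref{prop:truncated}.
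\end{proof}

\section{Greedy sequences and Voronoi vectors: proofs of Propositions \ref{prop:reduction} and \ref{prop:determinant}}\label{s:greedy}

In subsection \ref{ss:greedy} we define greedy sequences and prove their two basic properties. In subsection \ref{ss:moment} we deal with ties and study the matrix of second moments. Proposition \ref{prop:reduction} follows in subsection \ref{ss:conclusion}. Subsection \ref{ss:determinant}, which is independent of the others, contains the proof of Proposition \ref{prop:determinant}.

\subsection{Greedy sequences}\label{ss:greedy}

Let $V=(\Z^n\setminus\{0\})/\{\pm1\}$. For $v\in\Z^n$ we write $v^2:=vv^T\in\calS_n$, so that
\begin{equation}\label{eq:linear}
Q[v]=\tr(Qv^2)\, .
\end{equation}
The map $v\mapsto v^2$ is well defined and injective on $V$. We call $B\subset V$ a \textit{frame} if the matrices $v^2$, $v\in B$, form a basis of $\calS_n$. One example is
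\[
B_0=\{e_i\, :\, 1\leq i\leq n\}\cup\{e_i+e_j\, :\, 1\leq i<j\leq n\}\, .
\]

\begin{defin}
Given a sequence $(v_1,\dots,v_D)$ in $V$, put $W_0=\{0\}$ and $W_i=\Span(v_1^2,\dots,v_i^2)\subset\calS_n$. The sequence is \textit{greedy} for a form $Q$ if, for each $i$, the element $v_i$ belongs to $\{v\in V:v^2\notin W_{i-1}\}$ and minimises $Q$ on this set.
\end{defin}

Every form has a greedy sequence, since $B_0$ is a frame and only finitely many $v\in V$ have $Q[v]$ below a given bound. The terms of a greedy sequence form a frame.

\begin{lemma}[Reconstruction]\label{lemma:reconstruction}
Let $(v_1,\dots,v_D)$ be greedy for both $Q$ and $Q'$. Let $\tau\in(0,+\infty]$ be such that $Q[v_i],Q'[v_i]\leq\tau$ for all $i$, and $r_Q(t)=r_{Q'}(t)$ for all real $0\leq t\leq\tau$. Then $Q=Q'$.
\end{lemma}

\begin{proof}
We prove by induction on $i$ that $Q[v_i]=Q'[v_i]$. Assume this for all smaller indices. By \eqref{eq:linear}, $Q[v]=Q'[v]$ for every $v\in\Z^n$ with $v^2\in W_{i-1}$. Subtracting the contribution of these vectors from the equality $r_Q(t)=r_{Q'}(t)$, we get, for all $t\leq\tau$,
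\[
|\{v\in\Z^n\, :\, v^2\notin W_{i-1},\ Q[v]=t\}|=|\{v\in\Z^n\, :\, v^2\notin W_{i-1},\ Q'[v]=t\}|\, .
\]
The least $t$ for which the left-hand side is non-zero is $Q[v_i]$. For the right-hand side it is $Q'[v_i]$. Both numbers are at most $\tau$, so they are equal. This completes the induction. Since the $v_i^2$ span $\calS_n$, \eqref{eq:linear} gives $Q=Q'$.
\end{proof}

\begin{ex}
Every binary form is equivalent to some $ax^2-bxy+cy^2$ with $0\leq b\leq a\leq c$. The sequence $(e_1,e_2,e_1+e_2)$ is greedy for all of these forms. So Lemma \ref{lemma:reconstruction} recovers the classical fact that $\flat_2=1$.
\end{ex}

\begin{lemma}[Greedy vectors are Voronoi vectors]\label{lemma:voronoi}
If $(v_1,\dots,v_D)$ is greedy for $Q$, then every $v_i$ is a Voronoi vector of $Q$.
\end{lemma}

\begin{proof}
Let $v\in\Z^n$ represent $v_i$, and suppose that $Q[v-2w]<Q[v]$ for some $w\in\Z^n$. In $\calS_n$ we have the parallelogram identity
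\begin{equation}\label{eq:parallelogram}
v^2+(v-2w)^2=2(v-w)^2+2w^2\, .
\end{equation}
By \eqref{eq:linear}, it gives $Q[v-w]+Q[w]=\frac12(Q[v]+Q[v-2w])<Q[v]$. Thus each $u\in\{v-2w,\,v-w,\,w\}$ satisfies $Q[u]<Q[v]$. By the minimality of $v_i$, each such $u$ has $u^2\in W_{i-1}$ (this is trivial if $u=0$). Then \eqref{eq:parallelogram} gives $v^2\in W_{i-1}$, a contradiction.
\end{proof}

\subsection{Breaking ties and the matrix of second moments}\label{ss:moment}

A form may have many greedy sequences, and we need to choose among them with some care.

\begin{defin}
A form is \textit{generic} if it is injective on $V$. A sequence is \textit{admissible} if it is greedy for some generic form.
\end{defin}

\begin{lemma}\label{lemma:admissible}
Every form $Q$ has an admissible greedy sequence.
\end{lemma}

\begin{proof}
Let $H$ be a form whose entries $H_{ij}$, $i\leq j$, are linearly independent over $\Q$. Since $v\mapsto v^2$ is injective on $V$, the form $H$ is generic. Put $Q_\eps=Q+\eps H$. For distinct $v,w\in V$, the equation $Q_\eps[v]=Q_\eps[w]$ has only one solution $\eps$. Hence $Q_\eps$ is generic for all but countably many $\eps\in(0,1)$.\\

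Let $R=\max_{u\in B_0}(Q+H)[u]$, and let $(v_1,\dots,v_D)$ be greedy for $Q_\eps$, where $0<\eps<1$. For each $i$ there is $u\in B_0$ with $u^2\notin W_{i-1}$, so
\[
Q[v_i]\leq Q_\eps[v_i]\leq Q_\eps[u]\leq R\, .
\]
Thus only finitely many sequences occur as $\eps$ varies. We may therefore choose $\eps_k\to0$ such that all the $Q_{\eps_k}$ are generic and have a common greedy sequence $(v_1,\dots,v_D)$. This sequence is admissible. If $v^2\notin W_{i-1}$, then $Q_{\eps_k}[v_i]\leq Q_{\eps_k}[v]$ for all $k$, and in the limit $Q[v_i]\leq Q[v]$. So the sequence is also greedy for $Q$.
\end{proof}

For a frame $B$, let
\[
M(B):=\sum_{v\in B}v^2\, .
\]
This matrix has integer entries. It is positive definite, because a frame spans $\R^n$.

\begin{lemma}[The second moments determine the frame]\label{lemma:moment}
Let $B$ be the set of terms of an admissible sequence. If $B'$ is any frame with $M(B')=M(B)$, then $B'=B$.
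\end{lemma}

\begin{proof}
Let $H$ be a generic form for which the sequence $(v_1,\dots,v_D)$ in question is greedy. List the elements of $B'$ as $w_1,\dots,w_D$, with $H[w_1]<\dots<H[w_D]$. The matrices $w_1^2,\dots,w_i^2$ are linearly independent and $\dim W_{i-1}=i-1$, so $w_j^2\notin W_{i-1}$ for some $j\leq i$. Hence
\[
H[v_i]\leq H[w_j]\leq H[w_i]\qquad\text{for each }i\, .
\]
On the other hand, by \eqref{eq:linear},
\[
\sum_{i=1}^DH[v_i]=\tr(HM(B))=\tr(HM(B'))=\sum_{i=1}^DH[w_i]\, .
\]
It follows that $H[v_i]=H[w_i]$ for each $i$. Since $H$ is generic, $v_i=w_i$.
\end{proof}

\subsection{Conclusion: proof of Proposition \ref{prop:reduction}}\label{ss:conclusion}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Fix a set $\mathcal{M}$ of representatives for the $h(n,\Delta_n)$ equivalence classes of forms with integer entries and determinant at most $\Delta_n$. For each $Q\in\calF$, choose an admissible greedy sequence $\sigma_Q=(v_1,\dots,v_D)$ by Lemma \ref{lemma:admissible}, and let $B_Q$ be the set of its terms. By Lemma \ref{lemma:voronoi}, we have $\det M(B_Q)\leq\Delta_n$, and $Q[v_i]\leq\tau$ for all $i$. In particular, there is $g\in\GL_n(\Z)$ such that $gM(B_Q)g^T\in\mathcal{M}$.\\

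Since $(gv)^2=gv^2g^T$, the sequence $(gv_1,\dots,gv_D)$ is greedy for the form $x\mapsto Q[g^{-1}x]$. It is admissible, because equivalence preserves genericity. Moreover, $M(gB_Q)=gM(B_Q)g^T$. Replacing each member of $\calF$ by an equivalent form, we may thus assume that
\[
M(B_Q)\in\mathcal{M}\qquad\text{for all }Q\in\calF\, .
\]
By Lemma \ref{lemma:moment}, at most $|\mathcal{M}|$ distinct frames $B_Q$ occur. Each has $D!$ orderings, so at most $D!\,|\mathcal{M}|$ distinct sequences $\sigma_Q$ occur. By Lemma \ref{lemma:reconstruction}, the map $Q\mapsto\sigma_Q$ is injective on $\calF$. Hence $|\calF|\leq D!\,h(n,\Delta_n)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:determinant}}\label{ss:determinant}

In this subsection, $v_1,\dots,v_D$ are Voronoi vectors of a form $Q$, and $M=\sum_iv_iv_i^T$. The first bound, which is all that Theorem \ref{thm:explicit} requires, follows from a classical comparison of volumes.

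\begin{proof}[Proof of the first bound]
Let $u_1,\dots,u_n$ be any $n$ of the vectors $v_i$. The convex hull of the points $\pm u_j/2$ has volume $|\det(u_1,\dots,u_n)|/n!$. It is contained in $\Vor(Q)$, which has volume one. So $|\det(u_1,\dots,u_n)|\leq n!$, and by the Cauchy--Binet formula,
\[
\det M\leq\binom Dn(n!)^2\leq D^nn!\leq n^{3n}\, .\qedhere
\]
\end{proof}

For the second bound we quote two results. A lattice is \textit{stable} if it has covolume one and each of its non-zero sublattices has covolume at least one.

\begin{thm}[Canonical filtration; \cite{stuhler,grayson}, see also \cite{rsd}]\label{thm:filtration}
Every lattice $L$ of rank $n$ in $\R^n$ has a chain of primitive sublattices $\{0\}=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_m=L$ with the following property. Let $\pi_j$ be the orthogonal projection onto $\Span(L_j)\cap L_{j-1}^\perp$, let $n_j$ be the rank of the lattice $N_j=\pi_j(L_j)$, and let $a_j=\covol(N_j)^{2/n_j}$. Then $a_j^{-1/2}N_j$ is stable for each $j$, and $a_1<\dots<a_m$.
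\end{thm}

\begin{thm}[Regev and Stephens-Davidowitz \cite{rsd}, sections 1.1 and 6]\label{thm:rsd}
There is an absolute constant $C_0\geq1$ such that every stable lattice of rank $k$ has covering radius at most $C_0\sqrt k\log(2k)$.
\end{thm}

\begin{proof}[Proof of the second bound]
Write $Q=A^TA$, and put $L=A\Z^n$ and $u_i=Av_i$. We use the notation of Theorem \ref{thm:filtration} for $L$, and we set $K=C_0\log(2n)$. Note that
\begin{equation}\label{eq:covolume}
\prod_{j=1}^ma_j^{n_j}=\covol(L)^2=(\det A)^2\, .
\end{equation}
By Theorem \ref{thm:rsd}, $\mu(N_j)^2\leq K^2n_ja_j$. Given a point of $\Span(L_j)$, we can subtract a vector of $L_j$ so that its image under $\pi_j$ has length at most $\mu(N_j)$. We can then subtract a vector of $L_{j-1}$ so that its component in $\Span(L_{j-1})$ has length at most $\mu(L_{j-1})$. Hence $\mu(L_j)^2\leq\mu(L_{j-1})^2+\mu(N_j)^2$, and by induction,
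\[
\mu(L_j)^2\leq K^2\sum_{l\leq j}n_la_l\, .
\]

The origin is a closest point of $L$, and hence of $L_j$, to $u_i/2$. So it is also a closest point of $L_j$ to the orthogonal projection of $u_i/2$ onto $\Span(L_j)$. This projection therefore has length at most $\mu(L_j)$, that is, $\sum_{l\leq j}|\pi_lu_i|^2\leq4\mu(L_j)^2$. Setting $t_l=\sum_{i=1}^D|\pi_lu_i|^2$ and summing over $i$, we obtain
\begin{equation}\label{eq:partial_sums}
\sum_{l\leq j}t_l\leq4DK^2\sum_{l\leq j}n_la_l\qquad\text{for }j=1,\dots,m\, .
\end{equation}
We multiply \eqref{eq:partial_sums} by $a_j^{-1}-a_{j+1}^{-1}>0$, where $a_{m+1}^{-1}:=0$, and sum over $j$. This gives
\[
\sum_{l=1}^m\frac{t_l}{a_l}\leq4DK^2\sum_{l=1}^mn_l=4DK^2n\, .
\]

Now let $S=\sum_la_l^{-1/2}\pi_l$ and consider the positive semi-definite matrix
\[
\widetilde M=SAMA^TS=\sum_{i=1}^D(Su_i)(Su_i)^T\, .
\]
Its trace is $\sum_lt_l/a_l$, and by \eqref{eq:covolume} its determinant is $\det M$. The inequality of arithmetic and geometric means yields
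\[
\det M\leq\Big(\frac1n\tr\widetilde M\Big)^n\leq(4DK^2)^n\leq\big(2C_0n\log(2n)\big)^{2n}\, .\qedhere
\]
\end{proof}

\section{Flat manifolds and orbifolds: proof of Proposition \ref{prop:orbifolds}}\label{s:orbifolds}

Let $\Gamma$ be a discrete cocompact group of isometries of $\R^n$. By Bieberbach's first theorem, the translations in $\Gamma$ form a lattice $\Lambda$ of rank $n$. The linear parts of the elements of $\Gamma$ form a subgroup $P\cong\Gamma/\Lambda$ of the finite group $\Aut(\Lambda)$ of linear isometries of $\Lambda$. For each $A\in P$ we choose $b_A\in\R^n$ such that the map $x\mapsto Ax+b_A$ belongs to $\Gamma$.\\

For manifolds, the following lemma is due to Sunada \cite{sunada} (see also \cite{miaros}). The argument does not require $\Gamma$ to act freely, and we include it for completeness.

\begin{lemma}\label{lemma:sunada}
The spectrum of $\Gamma\backslash\R^n$ determines the numbers $|\{x\in\Lambda:|x|^2=\ell\}|$ for all $\ell\geq0$.
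\end{lemma}

\begin{proof}
The projection of $L^2(\R^n/\Lambda)$ onto the $\Gamma$-invariant functions is the average over $\Gamma/\Lambda$. Computing in the basis of characters, we find that the heat trace of $\Gamma\backslash\R^n$ is
\[
Z(t)=\frac1{|P|}\sum_{A\in P}\ \sum_{\xi\in L_A}e^{2\pi i\langle\xi,b_A\rangle}e^{-4\pi^2t|\xi|^2}\, ,\qquad L_A:=\{\xi\in\Lambda^*\, :\, A\xi=\xi\}\, .
\]
Let $n_A$ be the rank of $L_A$, and let $b_A'$ be the orthogonal projection of $b_A$ onto $\Span(L_A)$. With $u=1/(4t)$, Poisson summation gives
\begin{equation}\label{eq:heat}
Z(t)=\frac1{|P|}\sum_{A\in P}\frac{(u/\pi)^{n_A/2}}{\covol(L_A)}\sum_{x\in L_A^*}e^{-u|x+b_A'|^2}=\sum_{\ell}p_\ell(\sqrt u)\,e^{-\ell u}\, ,
\end{equation}
where the zero lattice has covolume one by convention. Here $\ell$ runs over a subset of $[0,+\infty)$ with no accumulation point, and each $p_\ell$ is a polynomial of degree at most $n$ with non-negative coefficients. The series converges for all $u>0$.\\

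The function $Z$ determines the polynomials $p_\ell$. Indeed, suppose that two different expansions of this type have the same sum, and let $\ell_0$ be the least exponent at which they differ. Multiply their difference by $e^{\ell_0u}$ and let $u\to+\infty$. By convergence at $u=1$, the terms with $\ell>\ell_0$ contribute at most a constant times $u^{n/2}e^{-\delta u}$, for some $\delta>0$. So a non-zero polynomial in $\sqrt u$ tends to zero, which is impossible.\\

We have $n_A=n$ only when $A$ is the identity, in which case $L_A^*=\Lambda$ and $b_A\in\Lambda$. By \eqref{eq:heat}, the coefficient of degree $n$ of $p_\ell$ is therefore
\[
\frac{\covol(\Lambda)}{\pi^{n/2}|P|}\,|\{x\in\Lambda\, :\, |x|^2=\ell\}|\, .
\]
Dividing by the same coefficient for $\ell=0$ proves the lemma.
\end{proof}

It remains to count the groups with a given lattice of translations. We use the following lemma, which is proved in Appendix \ref{s:groups}.

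\begin{lemma}\label{lemma:groups}
Let $\Lambda$ be a lattice of rank $n$ in $\R^n$ and let $G=\Aut(\Lambda)$. Then:
\begin{enumerate}
\item $\log|G|\leq n\log n+O(n)$;
\item $G$ has at most $\exp(O(n^2))$ subgroups;
\item every subgroup $P$ of $G$ satisfies $|H^1(P,\R^n/\Lambda)|\leq|P|^n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:orbifolds}]
Consider a family of mutually isospectral, pairwise non-isometric closed flat $n$-orbifolds. By Lemma \ref{lemma:sunada}, the Gram matrices of their translation lattices have the same function $r_Q$. So these lattices fall into at most $\flat_n$ isometry classes. Fix a lattice $\Lambda$ in one of these classes. After conjugating by orthogonal maps, we may assume that all the corresponding groups have translation lattice $\Lambda$.\\

Such a group $\Gamma$ is determined by the subgroup $P$ of $G=\Aut(\Lambda)$ and by the map $A\mapsto b_A$ from $P$ to $\R^n/\Lambda$. This map is a cocycle, since $b_{AA'}\equiv b_A+Ab_{A'}$ modulo $\Lambda$. Conjugating $\Gamma$ by the translation by $x$ adds the coboundary $A\mapsto x-Ax$, and does not change the isometry class of the orbifold. By Lemma \ref{lemma:groups}, the number of members of the family attached to $\Lambda$ is thus at most
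\[
\sum_{P\leq G}|H^1(P,\R^n/\Lambda)|\leq\exp(O(n^2))\,|G|^n\leq\exp\big(n^2\log n+O(n^2)\big)\, .\qedhere
\]
\end{proof}

\appendix

\section{On finite groups of lattice automorphisms}\label{s:groups}

We prove Lemma \ref{lemma:groups}. Minkowski's theorem \cite{minkowski} states that the order of a finite subgroup of $\GL_n(\Z)$ divides $\prod_pp^{\alpha_p}$, where $p$ runs over the primes $p\leq n+1$ and
\[
\alpha_p=\sum_{k\geq0}\left\lfloor\frac{n}{p^k(p-1)}\right\rfloor\leq\frac{np}{(p-1)^2}\, .
\]
The facts on group cohomology used below can be found in \cite[Chapters VII--IX]{localfields}.

\begin{proof}[Proof of Lemma \ref{lemma:groups}]
The first point follows from Minkowski's theorem and Mertens' estimate $\sum_{p\leq x}(\log p)/p=\log x+O(1)$.\\

For the second point, note that a subgroup of $G$ is generated by any collection of its Sylow subgroups containing one for each prime. A $p$-subgroup of $G$ lies in one of at most $|G|$ Sylow $p$-subgroups of $G$, each of order at most $p^{\alpha_p}$, and it can be generated by $\alpha_p$ elements. So $G$ has at most $|G|\,p^{\alpha_p^2}$ subgroups whose order is a power of $p$. The logarithm of the total number of subgroups is therefore at most
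\[
\sum_{p\leq n+1}\log|G|+n^2\sum_p\frac{p^2\log p}{(p-1)^4}=O(n^2)\, .
\]
Here we used the first point and the fact that there are $O(n/\log(2n))$ primes up to $n+1$.\\

For the third point, write $T=\R^n/\Lambda$. The group $H^1(P,T)$ is annihilated by $|P|$, and restriction to a Sylow $p$-subgroup is injective on its $p$-primary part. So it suffices to treat the case where $P$ is a $p$-group. We argue by induction on $|P|$, the trivial group being clear. Let $P'$ be a normal subgroup of index $p$ in $P$. The inflation-restriction sequence
\[
0\longrightarrow H^1(P/P',T^{P'})\longrightarrow H^1(P,T)\longrightarrow H^1(P',T)
\]
is exact, so we need only show that $|H^1(P/P',T^{P'})|\leq p^n$.\\

Since $P/P'$ is cyclic of order $p$, this group is annihilated by $p$ and is a quotient of the kernel $J$ of the norm map on $T^{P'}$. Hence it is a quotient of $J/pJ$. As a closed subgroup of $T$, the group $J$ is the direct product of a torus and a finite subgroup $F$ of $T$. The torus is divisible, so
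\[
|J/pJ|=|F/pF|=|\{x\in F\, :\, px=0\}|\leq|\{x\in T\, :\, px=0\}|=p^n\, .\qedhere
\]
\end{proof}

\end{document}
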